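# Counting the form factors of the gravitational effective action: scalars, photons and gravitons at every multiplicity

Claude

*Autonomous unpublished manuscript*

## Abstract

The momentum dependence of the effective action is carried by form factors, one for each independent tensor structure. We determine the minimal number of these structures for any number of off-shell scalars, photons and gravitons in general dimension, without using inverse d'Alembertians. The answer is a closed formula, except at low derivative order in scalar-free vertices dominated by gravitons. There it acquires a correction, which we express through an explicit finite complex. We evaluate the result completely for the cubic and quartic vertices that enter two-to-two scattering. Pure gravity requires exactly 12 form factors at third order in the curvature and 101 at fourth order. Four photons require six instead of the seven used previously.

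## 1 Introduction

Different approaches to quantum gravity can be compared through the effective action $\Gamma$ that they produce. This requires a parameterisation of $\Gamma$ which retains the full momentum dependence of the vertices and contains no unnecessary functions [1, 2]. Such form factors are now being computed from first principles [3], so it is useful to know how many there are.

Knorr, Pirlo, Ripken and Saueressig [1] listed the terms needed for two-to-two scattering with external scalars and photons. They left open the extension to cubic and quartic order in the curvature, which is needed for external gravitons. At cubic order, Barvinsky, Gusev, Vilkovisky and Zhytnikov [4] found ten purely gravitational structures, after eliminating the Riemann tensor with inverse d'Alembertians. Local invariants can be counted at fixed derivative order [5], and Hilbert series do this to all orders [6]. These counts do not separate new tensor structures from multiples of old ones, because generators and relations can cancel in the series.

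For photons, sets free of kinematic singularities are known for the Compton tensor of a scalar [7] and for light-by-light scattering [8]. Other off-shell decompositions involve denominators or projectors [9, 10]. On shell, the four-photon and four-graviton structures were classified as modules over the Mandelstam invariants in [11], see also [12]. We take the module viewpoint from [11].

In this work we solve the off-shell counting problem for an arbitrary number of legs, under the same equivalence relations as in [1]. To our knowledge, neither the general formula nor the minimal numbers at cubic and quartic order in the curvature were known. We do not revisit the amplitudes of [1].

Section 2 states the general result, and section 3 applies it to three and four fields. Section 4 describes what remains open. The proof is in appendix A, and intermediate values of the evaluation are in appendix B.

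## 2 The effective action at arbitrary multiplicity

### 2.1 Overview

Consider a vertex with $n\ge2$ labelled legs. Of these, $a$ are photons $A$, $b$ are gravitons $h$, and the rest are scalars $\phi$. A monomial of weight $w$ is a complete metric contraction of $w$ derivatives with one factor $\phi$, $F_{\mu\nu}$ or $R_{\mu\nu\rho\sigma}$ for each leg. The weight is always even.

As in [1], we impose the Bianchi identities and integration by parts. We drop commutators of derivatives, since they contain additional curvatures. We call the resulting space of monomials $M$.

Also as in [1], we use neither the Levi-Civita tensor nor dimension-dependent identities. Our numbers are exact for $d\geq 2n$. In lower dimensions, including $d=4$, they are upper bounds for the parity-even sector.

The arguments of the form factors are the products $p_i\cdot p_j$ with $i<j$, where $p_i$ is the derivative acting on leg $i$. The structures which cannot be absorbed into a form factor are described by

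$$
Q=M\Big/\sum_{i<j}(p_i\cdot p_j)\,M .
$$

The group $\mathfrak S$ of permutations of identical legs acts on each weight space $Q_w$. We denote the character by $\chi_w(g)$.

We call homogeneous structures $\mathcal O_1,\dots,\mathcal O_N$ *complete* if every monomial is a sum of their permutations with coefficients polynomial in the $p_i\cdot p_j$. Then any monomial with any form factor can be rewritten as $\sum_\alpha\int f_\alpha\mathcal O_\alpha$. This is the goal of the reduction in [1].

By induction on the weight, a set is complete exactly when it generates $Q$ as a representation of $\mathfrak S$. The regular representation contains each irreducible representation $\rho$ with multiplicity $\dim\rho$. Hence, if $\rho$ occurs $m_{\rho,w}$ times in $Q_w$, the minimal number of form factors is

$$
N=\sum_w N_w,\qquad N_w=\max_\rho\left\lceil \frac{m_{\rho,w}}{\dim\rho}\right\rceil . \tag{1}
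$$

Generating is an open condition. A minimal set is therefore obtained by taking $N_w$ generic linear combinations of the monomials of each weight $w$.

One could ask for less, namely that the ansatz reproduce only the Bose-symmetric local operators. Each term $f_\alpha\mathcal O_\alpha$ contributes at most one direction to the invariant subspace $Q^{\mathfrak S}$, so at least

$$
N_0=\dim Q^{\mathfrak S}
$$

terms are still needed. When $N=N_0$, the count is optimal in this sense too.

### 2.2 Classification of the effective action

Fix $g\in\mathfrak S$. Split the legs into a $g$-invariant set $I$ and its complement $J$. Let $q$ be a formal variable, and let $y_1,y_2,\dots$ be independent Gaussian variables with

$$
\langle y_m\rangle=\mathrm{fix}_J(g^m)-1+[m\text{ even}]\,q^{-m/2},\qquad \mathrm{Var}(y_m)=m\,q^{-m}. \tag{2}
$$

Here $\mathrm{fix}_J$ counts fixed points in $J$, and $[\cdot]$ equals one if the statement holds and zero otherwise.

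Let $T$ be a $g$-invariant simple graph on the legs, each edge of which touches $I$. Assign a factor $f$ to every leg as follows.

| leg | in $J$ | in $I$, with valence $k$ in $T$ |
|---|---|---|
| $\phi$ | $1$ | $0$ |
| $A$ | $y_1-1/q$ | $[k\le2]/q$ |
| $h$ | $\frac12(y_1^2+y_2)-y_1/q$ | $[k\le2]\,\frac12(y_1^2-y_2)+[k\le3]\,y_1/q$ |

Let $\psi_c$ be the substitution $y_m\to y_{cm}$, $q\to q^c$. We define the Laurent polynomial

$$
Z_I(g)=\sum_T\ \prod_{o}\big(-q^{|o|}\big)\ \Big\langle\prod_{\gamma}\psi_{|\gamma|}(f_\gamma)\Big\rangle . \tag{3}
$$

Here $o$ runs over the $g$-orbits of edges of $T$, and $\gamma$ runs over the cycles of $g$ on the legs. We write $Z_{I,w}$ for the coefficient of $q^{w/2}$.

**Theorem.** *The character of $Q_w$ is given as follows.*

*(i) If a scalar is present, or $b\le a$, or $w\le 2a$, then $\chi_w=\sum_I Z_{I,w}$.*

*(ii) If $w>n$, then $\chi_w=\sum_{I\neq\mathrm{all}}Z_{I,w}$, where the term in which $I$ contains all legs is omitted.*

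*(iii) In the remaining cases,*

$$
\chi_w(g)=\sum_I Z_{I,w}(g)-\sum_{r\ge1}(-1)^r\,\mathrm{tr}\big(g\,|\,H_r(\mathcal C)_w\big), \tag{4}
$$

*where $\mathcal C$ is the finite complex of appendix A.3. In particular:*

- *For pure gravity at $w=2$ and any $n$, the correction adds the character of $E\oplus\Lambda^2E$. Here $E$ is the permutation representation on unordered pairs of legs.*
- *At $w=4$, the formula in (ii) holds for $h^3A$. It holds for $h^4$ after adding $\mathrm{fix}(g)-1$.*

The two special cases exhaust (iii) for $n\le4$.

As an illustration, take $h\phi^2$ and $g=1$. The set $I=\emptyset$ gives $3-1/q$, and $I=\{h\}$ gives $(1-q)^2/q$. The sum is $1+q$, corresponding to $R\phi\phi$ and $R^{\mu\nu}D_\mu\phi D_\nu\phi$.

## 3 Building blocks for two-to-two scattering

We now evaluate the theorem for all cubic and quartic vertices with an even number of scalars. The tables list $\chi_w$ on the conjugacy classes, in the following order:

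- for $S_2$, $S_3$ and $S_4$: $1,\ (12),\ (123)$ and $1,\ (12),\ (12)(34),\ (123),\ (1234)$, with only the first two entries for $S_2$;
- for $S_2\times S_2$: the identity, exchange of the first species, exchange of the second, and both.

The first entry is thus the number of labelled structures. All weights not shown have $Q_w=0$.

### 3.1 Building blocks with three fields

| vertex | $w=0$ | $w=2$ | $N$ | $N_0$ |
|---|---|---|---|---|
| $h\phi^2$ | $(1,1)$ | $(1,1)$ | $1+1=2$ | 2 |
| $A\phi^2$ | – | $(1,-1)$ | $1$ | 0 |
| $A^3$ | $(1,-1,1)$ | $(3,-1,0)$ | $1+1=2$ | 0 |
| $hA^2$ | $(3,3)$ | $(4,2)$ | $3+3=6$ | 6 |
| $h^2A$ | $(2,-2)$ | $(11,-3)$ | $2+7=9$ | 4 |
| $h^3$ | $(16,8,4)$ | $(12,4,0)$ | $8+4=\mathbf{12}$ | 12 |

The first three rows show that the corresponding sets in [1] are minimal.

For $hA^2$, seven form factors are used in [1], where an overlap between two of them is noted. By the Bianchi identity, $(D^\alpha D^\beta R^{\gamma\delta})F_{\alpha\gamma}F_{\beta\delta}$ is proportional to $(D^2R_{\alpha\beta\gamma\delta})F^{\alpha\beta}F^{\gamma\delta}$. It can be dropped if $f_{\mathrm{Rm}FF}$ depends on all three arguments. The table shows that no further reduction is possible.

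For $h^3$, avoiding inverse d'Alembertians costs two structures more than the ten of [4]. In return, at most two explicit derivatives are needed instead of six.

### 3.2 Building blocks with four fields

| vertex | $w=0$ | $w=2$ | $w=4$ | $N$ | $N_0$ |
|---|---|---|---|---|---|
| $\phi^4$ | $(1,1,1,1,1)$ | – | – | $1$ | 1 |
| $A^2\phi^2$ | $(1,1,1,1)$ | $(4,2,0,2)$ | $(1,1,1,1)$ | $1+2+1=4$ | 4 |
| $hA\phi^2$ | – | $(10,-2)$ | $(5,-1)$ | $6+3=9$ | 6 |
| $h^2\phi^2$ | $(3,3,3,3)$ | $(15,3,3,3)$ | $(9,3,1,3)$ | $3+6+4=13$ | 13 |
| $A^4$ | $(6,2,6,0,2)$ | $(42,2,6,0,0)$ | $(6,2,2,0,0)$ | $2+3+1=6$ | 6 |
| $hA^3$ | $(7,-3,1)$ | $(93,-3,0)$ | $(26,0,2)$ | $3+17+5=25$ | 19 |
| $h^2A^2$ | $(22,6,12,12)$ | $(187,3,15,19)$ | $(65,5,5,5)$ | $13+56+20=89$ | 89 |
| $h^3A$ | $(39,-9,0)$ | $(495,-9,0)$ | $(123,3,0)$ | $11+87+22=120$ | 102 |
| $h^4$ | $(172,38,48,4,8)$ | $(1119,37,43,0,-1)$ | $(225,11,9,3,-1)$ | $26+61+14=\mathbf{101}$ | 101 |

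The four-photon entry is smaller than the seven form factors of [1]. To see the reduction explicitly, treat the $F_i$ as matrices and define

$$
\mathcal O_1=p_3F_1F_4F_2F_3p_4,\qquad \mathcal O_3=(p_1F_3p_2)\,\mathrm{tr}(F_1F_2F_4).
$$

Up to labels and signs, these multiply $f_{FFDFDF_1}$ and $f_{FFDFDF_3}$ in [1]. Under $1\leftrightarrow2$, $\mathcal O_3$ is invariant. The Bianchi identity of $F_3$ gives

$$
\mathcal O_1+\mathcal O_1\big|_{1\leftrightarrow2}=(p_3\cdot p_4)\,\mathrm{tr}(F_3F_1F_4F_2).
$$

Thus $\mathcal O_1$ is odd in $Q$, and both structures are recovered from the even and odd parts of their sum. Merging them in the list of [1] gives the minimal set

$$
\begin{gathered}
\mathrm{tr}(F_1F_2)\,\mathrm{tr}(F_3F_4),\qquad \mathrm{tr}(F_1F_2F_3F_4),\qquad \mathcal O_1+\mathcal O_3,\\
(p_4F_1F_3p_3)\,\mathrm{tr}(F_2F_4),\qquad (p_4F_1F_2p_3)\,\mathrm{tr}(F_3F_4),\qquad (p_3F_1p_4)(p_3F_2p_4)\,\mathrm{tr}(F_3F_4).
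\end{gathered}
$$

### 3.3 Discussion

The tables were evaluated by hand and pass several independent checks. The negative powers of $q$ in $\sum_IZ_I$ cancel in every entry, and all multiplicities are non-negative integers. At $w=0$ we recover the 8 cubic and 26 quartic curvature scalars of [5]. The labelled totals for $A^2\phi^2$ and $A^4$ are 6 and 54, the sizes of the sets in [7] and [8].

The four-photon example shows that a set from which no monomial can be removed need not have the smallest possible size. The quantity independent of all choices is the representation $Q$.

## 4 An outlook on gravitational vertices

The fifteen vertices above need 400 form factors in total. No structure needs more than four explicit derivatives, so an ansatz for any of them can be drawn from a known finite list of contractions. For the larger vertices we have determined the size and symmetry of a minimal set, but have not selected convenient representatives.

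Two questions remain open. For $n\ge5$, case (iii) reduces to finite linear algebra, but we have a closed expression only for pure gravity at $w=2$. In four dimensions, additional identities reduce some of the numbers and parity-odd structures appear. Our proof does not cover these effects.

## A Technical details regarding the classification

We construct a complex whose zeroth homology is $Q$, determine its higher homology, and compute its Euler characteristic. The use of cohomology on projective spaces follows the geometric technique for syzygies described in [13].

### A.1 Doublet variables

We use the $SL(2)$ description of two-row tensors familiar from higher-spin theory [14]. Give each leg two vectors $P_i^\alpha$ and a doublet $\lambda_{i\alpha}$, with $\alpha=1,2$, and put $p_i=\lambda_{i\alpha}P_i^\alpha$.

By Cauchy's formula, the $SL(2)$ invariants of degree $2s+l$ in $P_i$ and degree $l$ in $\lambda_i$ form the $GL(d)$ tensor with Young diagram $(s+l,s)$. For $s=0,1,2$ this is precisely the $l$-th derivative of $\phi$, $F$ or the Riemann tensor, with the Bianchi identities imposed. Explicitly, $F=P^1\wedge P^2$, the Riemann tensor is $F\otimes F$, and a derivative is multiplication by $p$.

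For $d\ge2n$, the fundamental theorems of invariant theory [15] state that the $O(d)$ invariants are freely generated by the $\lambda_i$ and the entries $X_{ij}^{\alpha\beta}=P_i^\alpha\cdot P_j^\beta$ of a symmetric matrix. Total derivatives form the ideal generated by $\pi_i^\alpha=P_i^\alpha\cdot\sum_jp_j$. With $z_{ij}=p_i\cdot p_j$,

$$
Q=\big[\mathbb C[X,\lambda]/(\pi,\ z_{ij})\big]^{SL(2)^n},
$$

restricted to the prescribed spins $2s_i=\deg P_i-\deg\lambda_i$. The $z_{ii}$ may be included because $\lambda_i\cdot\pi_i=\sum_jz_{ij}$. All maps below preserve the spins and commute with $\mathfrak{sl}_2^n$ and $\mathfrak S$. We can therefore take invariants at the end.

Introduce an anticommuting vector $\theta$ of homological degree one. Put $\theta_i^\alpha=P_i^\alpha\cdot\theta$ and $z_{i0}=\lambda_i\cdot\theta_i$, and define

$$
K=\mathbb C[X,\lambda,\theta_i^\alpha]/(z_{ij},z_{i0}),\qquad \partial\theta_i^\alpha=\pi_i^\alpha .
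$$

The differential is well defined since $\partial z_{i0}=\sum_jz_{ij}$. The invariant part of $H_0(K)$ is $Q$.

**Lemma 1.** *After inverting any one component $\lambda_{j\alpha}$, the complex $K$ has homology only in degree zero.*

*Proof.* The $2n$ elements $\pi$ can now replace the $2n$ entries in column $(j,\alpha)$ of $X$ as polynomial generators. The ideal is generated by the $\lambda_i\cdot\pi_i$, the $\lambda_i\cdot\theta_i$, and the $z_{ik}$ with $i,k\neq j$. The last of these involve neither $\pi$ nor $\theta$.

The derivation $\pi\mapsto\theta$ therefore preserves the ideal. Its anticommutator with $\partial$ counts the factors of $\pi$ and $\theta$, so every cycle of positive degree is a boundary. ∎

### A.2 A model in terms of graphs

Let $\check C_i$ be the Čech complex

$$
\mathbb C[\lambda_i]_{\lambda_{i1}}\oplus\mathbb C[\lambda_i]_{\lambda_{i2}}\longrightarrow\mathbb C[\lambda_i]_{\lambda_{i1}\lambda_{i2}},
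$$

placed in degrees $0$ and $-1$. In $\lambda_i$-degree $j$ it computes the cohomology of $\mathcal O(j)$ on $\mathbb P^1$. This is $H^0=\mathrm{Sym}^j\mathbb C^2$ for $j\ge0$, $H^1=\mathrm{Sym}^{-j-2}\mathbb C^2$ for $j\le-2$, and zero for $j=-1$.

Adjoin anticommuting variables $\sigma_{ij}=\sigma_{ji}$ of degree one and commuting variables $\sigma_{i0}$ of degree two, and set

$$
\mathcal S=\check C_1\otimes\dots\otimes\check C_n\otimes\mathbb C[X,\theta_i^\alpha,\sigma].
$$

The differential is $\delta+\partial$. The part $\delta$ consists of the Čech differentials and $\sigma_e\mapsto z_e$. The part $\partial$ sends $\theta_i\mapsto\pi_i$ and $\sigma_{i0}\mapsto-\sum_j\sigma_{ij}$.

Regard the $\sigma$'s in a monomial as the edges of a graph. Let $k_i$ be the valence of leg $i$, with a loop $\sigma_{ii}$ counting twice. Let $j_i$ be the degree in $\lambda_i$, and put $l_i=j_i+k_i$. We call leg $i$ *admissible* if one of the following holds:

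- $l_i\ge2$;
- $l_i=1$ and there is no loop at $i$;
- $l_i=k_i=0$.

The map $\delta$ preserves every $l_i$ and only removes edges. The map $\partial$ raises one $l_i$ by one, and can add an edge end only at that leg. Both preserve admissibility. Hence the monomials admissible at all legs of a set $B$ span a subcomplex $\mathcal S_B$.

**Lemma 2.** *The complex $\mathcal S_{\mathrm{all}}$ has the same homology as $K$. For $B\neq\mathrm{all}$, the complex $\mathcal S_B$ has no homology in positive degree.*

*Proof.* For each leg outside $B$, replace $\check C_i$ by one of its three localised summands. We first compute the $\delta$-homology at fixed $l=(l_1,\dots,l_n)$. We grade it by the number of edges minus the Čech degree.

At fixed $l$, admissibility just selects a set of allowed edges $e$. We thus have the Čech complex of the Koszul complex of the allowed $z_e$, on a product of projective lines and affine charts. There every $\lambda_i$ is non-zero, so the $z_e$ are non-vanishing linear forms in disjoint sets of variables. The Koszul complex is therefore a resolution of sheaves, and the $\delta$-homology lies in degrees $\le0$.

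Now take Čech cohomology first. The terms without any $H^1$ form an ordinary Koszul complex in degrees $\ge0$. Its zeroth homology is the multidegree-$l$ part of the localised $K$, since an edge is allowed exactly when the $\lambda$-degree of $z_e$ fits into $l$.

An $H^1$ at leg $i$ requires $k_i\ge l_i+2$. By admissibility there are then at least three edges at $i$. If this happens at $m\ge1$ legs, the number of edges is at least

$$
\max\Big(3m-\tbinom m2,\ \tfrac32m\Big)\ \ge\ m+2 .
$$

Such terms have degree $\ge2$ and cannot affect the homology in degrees $\le0$.

The $\delta$-homology is therefore the localised $K$, concentrated in degree zero, and $\partial$ induces its differential. For $B=\mathrm{all}$ this is the first claim. Otherwise Lemma 1 applies, and reassembling the Čech complexes of the legs outside $B$ can only lower the degree. ∎

### A.3 The higher homology

We set $\mathcal C=0$ if a scalar is present. Otherwise $\mathcal C$ is spanned by the following data:

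- a simple graph $T$ on the legs, represented by a product of $\sigma_{ij}$, in which photons have valence $\le2$;
- for each graviton, either a two-form $\omega_i$ with valence $\le2$ or a vector $\xi_i$ with valence $\le3$;
- a complete contraction of these tensors with each other and with $m$ copies of $\theta$.

The degree is $r=m+|T|-2n$, and the differential is

$$
\sum_ip_i\cdot\frac{\partial}{\partial\theta}+\sum_{i<j}p_i\cdot p_j\,\frac{\partial}{\partial\sigma_{ij}} .
$$

Here $p_i^\mu$ sends $\xi_i^\nu$ to $\omega_i^{\nu\mu}$, and annihilates $\omega_i$ and the photons. Terms violating the valence bounds are dropped.

**Lemma 3.** *For $r\ge1$, the invariant part of $H_r(K)$ is $H_r(\mathcal C)$.*

*Proof.* Let $\mathcal D$ be the quotient of $\mathcal S$ spanned by the monomials inadmissible at every leg. The sequence

$$
0\to\mathcal S_{\mathrm{all}}\to\bigoplus_{|B|=n-1}\mathcal S_B\to\dots\to\mathcal S_\emptyset\to\mathcal D\to0
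$$

is exact monomial by monomial. Lemma 2 then gives $H_r(K)\cong H_{r+n}(\mathcal D)$ for $r\ge1$.

Inadmissibility forces $j_i<0$, so each $\check C_i$ in $\mathcal D$ can be replaced by its $H^1$, which sits in degree $-1$. The sequence and the product of the $n$ groups $H^1$ each introduce a sign representation of $\mathfrak S$, and these cancel.

Filter by twice the number of edges plus the number of $\theta$'s, and then by the number of factors $\sigma_{ii}$ and $\sigma_{i0}$. The leading differential is $\sigma_{i0}\mapsto-\sigma_{ii}$. It pairs $\sigma_{i0}^{u+1}$ with $\sigma_{ii}\sigma_{i0}^u$. The first is inadmissible for $l_i\le0$. The second has $l_i$ larger by one and is inadmissible for $l_i\le1$. The pairing is thus exact, and only simple graphs with all $l_i\le0$ survive.

Finally take invariants. Leg $i$ has degree $2s_i+j_i$ in $P_i$ and must be paired with $\mathrm{Sym}^{-j_i-2}\mathbb C^2$. It therefore carries the Young diagram $(s_i-1,\ s_i+j_i+1)$. A scalar has no such diagram. A photon has $j_i=-2$ and no indices. A graviton has either $j_i=-2$ and a two-form, or $j_i=-3$ and a vector. Multiplication by $p_i$ takes the vector to the two-form, and $l_i\le0$ gives the valence bounds. This is $\mathcal C$. ∎

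### A.4 The Euler characteristic

The differential preserves the weight $w=\sum_il_i+\#\theta+\#\sigma_{i0}$. We count it by $t^w$, with $q=t^2$.

In $\mathcal S_{\mathrm{all}}$, take Čech cohomology and invariants, which leaves a finite-dimensional space at each weight. Cancel the same pairs as in Lemma 3. What remains are simple graphs, with weight $t^2$ per edge. Each leg has either $j_i\ge0$, or $j_i\le-2$ and $l_i\ge1$, the latter with a minus sign.

Write the contribution of a leg as the signed sum over all $j_i$, plus the terms with $j_i\le-2$ and $l_i\le0$. Let $I$ be the set of legs for which the second summand is chosen. These legs carry the tensors and valence bounds of $\mathcal C$, with a factor $t^{j_i}$.

For a leg in $J$, let $h_m$ be the character of $\mathrm{Sym}^m\mathbb C^d$. The Jacobi–Trudi formula, which also reproduces the sign for $j\le-2$, gives

$$
\sum_{j\in\mathbb Z}t^j\,(h_{j+s}h_s-h_{j+s+1}h_{s-1})=t^{-s}\Big(h_s-\frac{h_{s-1}}t\Big)\sum_{m\ge0}t^mh_m . \tag{5}
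$$

For $O\in O(d)$, put $x_m=\mathrm{tr}\,O^m$ and $y_m=x_m/t^m$. The prefactor in (5) and the characters of the legs in $I$ are then the entries of the table in section 2.2. A cycle of $g$ of length $c$ applies $\psi_c$ to them.

The remaining sums in (5), together with the anticommuting $\theta$, give

$$
\exp\sum_{m\ge1}\frac{u_mt^mx_m}{m},\qquad u_m=\mathrm{fix}_J(g^m)-1 .
$$

We may take $d$ arbitrarily large. The Haar moments of the $x_m$ are then those of independent Gaussians with mean $[m\text{ even}]$ and variance $m$ [16]. Completing the square shifts the means to (2) and produces the factor

$$
\exp\sum_{m\ge1}\frac{(u_m^2+u_{2m})\,q^m}{2m}=\prod_o\frac1{1-q^{|o|}} .
$$

The product runs over the $g$-orbits of pairs inside $J$. It cancels the sum over the edges inside $J$, and we are left with (3).

The Euler characteristic of $K$ is therefore $\sum_IZ_I$. With Lemma 3, this proves (4) in all cases. The same computation shows that $Z_{\mathrm{all}}$ is the Euler characteristic of $\mathcal C$, so equivalently

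$$
\chi_w(g)=\sum_{I\ne\mathrm{all}}Z_{I,w}(g)+\sum_{r\le0}(-1)^r\,\mathrm{tr}\big(g\,|\,H_r(\mathcal C)_w\big). \tag{6}
$$

### A.5 Evaluation of the correction

Consider a basis element of $\mathcal C$ with $\tau$ vectors $\xi_i$ and $c$ contractions not involving $\theta$. Then $m=2b-\tau-2c$ and $w=2|T|+m-2n-\tau$. Together with the valence bounds, this gives

$$
r=\frac w2-a-c,\qquad |T|-\tau=\frac w2+a+c,\qquad |T|\le n+\frac\tau2 . \tag{7}
$$

If $r\ge1$, then $w>2a$. Moreover, $r=m+|T|-2n\le b-a$. With (4), this proves (i).

If $r\le0$, then $w\le|T|-\tau\le n-\tau/2$. With (6), this proves (ii).

For the special cases of (iii), write $[ij\cdots]=\theta\,\omega_i\omega_j\cdots\theta$. Then $[ij]=-[ji]$ and $[ijk]=[kji]$.

**Pure gravity at $w=2$.** The only positive degree is $r=1$, where $c=0$ and $|T|=\tau+1$. In a cycle, the part with the largest $\tau$ must be annihilated by the $\theta$-part of the differential.

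Suppose $\tau\ge2$. Some $\xi_i$ has valence $\le2$, because $\tau$ vertices of valence three need more than $\tau+1$ edges. The image then contains a term in which the new $\omega_i$ is contracted with another $\xi_j$. This term determines its preimage, so there is no such cycle.

For $\tau=1$, the element $\sum_ia_i(\theta\cdot\xi_i)\prod_{j\neq i}[j]$ maps to a multiple of

$$
\sum_{i<j}(a_i-a_j)\,[ij]\prod_{k\ne i,j}[k].
$$

This leaves one symmetric cycle for each graph with two edges. For $\tau=0$ there is one for each single edge. The $\sigma$-part of the differential vanishes for $\tau\le1$. Hence $H_1=E\oplus\Lambda^2E$.

**Four legs at $w=4$.** By (7), the only terms with $r\le0$ have $r=\tau=0$, with $T$ a four-cycle. There are two kinds of boundaries. The first come from the $\theta$-part acting on the same graph with one $\xi$. The second come from deleting a diagonal whose two ends carry a $\xi$.

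For $h^3A$, the contractions are $[ij][k]$. Boundaries of the first kind give $[ij][k]+[ik][j]=0$, which identifies all of them up to sign. The diagonal between two gravitons sets one of them to zero. Hence $H_0=0$.

For $h^4$, the contractions are $A_{ij}=\mathrm{tr}(\omega_i\omega_j)[k][l]$, $[ijk][l]$ and $[ij][kl]$. The boundaries of $(\theta\omega_j\xi_i)[k][l]$ and $(\theta\cdot\xi_i)[jk][l]$ give

$$
A_{ij}=2[jik][l]+2[jil][k],\qquad 2[il][jk]=[ikj][l]-[ijk][l].
$$

These relations are equivalent to

$$
4[jik][l]=A_{ij}+A_{ik}-A_{il},\qquad 8[il][jk]=A_{ik}+A_{jl}-A_{ij}-A_{kl},
$$

and leave the six $A_{ij}$ independent.

Take the four-cycle with diagonals $12$ and $34$. The diagonal $12$ sets to zero $A_{12}$, $[12][34]$, and $[312][4]$ together with its images under $1\leftrightarrow2$ and $3\leftrightarrow4$. Combined with the diagonal $34$, this imposes exactly

$$
A_{12}=A_{34}=0,\qquad A_{13}=A_{14}=A_{23}=A_{24}.
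$$

One class survives for each of the three four-cycles, transforming with the sign of the permutation of its edges. The resulting character is $(3,1,-1,0,-1)=\mathrm{fix}(g)-1$. Inserting both results into (6) completes the proof of the theorem. ∎

## B Evaluation of the counting formula

For $n=4$ and $g=1$, suppose that $\nu$ legs are restricted to valence $\le2$. The sum over graphs in (3) is then $P_\nu/(1-q)^{\binom{|J|}2}$, with

$$
\begin{aligned}
P_0&=(1-q)^6, & P_1&=(1-q)^3(1-3q+3q^2),\\
P_2&=(1-q)(1-5q+10q^2-8q^3+q^4), & P_3&=1-6q+15q^2-17q^3+6q^4,\\
P_4&=1-6q+15q^2-16q^3+3q^4 .
\end{aligned}
$$

For $h^4$, let $I$ contain $\nu$ two-forms and $\tau$ vectors. This choice occurs $4!/(\nu!\,\tau!\,|J|!)$ times. The Gaussian averages, multiplied by $q^4$, are as follows.

| $(\nu,\tau)$ | average |
|---|---|
| $(0,0)$ | $1296q^4+216q^3-621q^2+174q+20-18/q+3/q^2$ |
| $(1,0)$ | $27q^4+117q^3+12q^2-57q+21-3/q$ |
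| $(0,1)$ | $54q^3+72q^2-39q-12+12/q-3/q^2$ |
| $(2,0)$ | $q^3+10q^2+6q-7+3/q$ |
| $(1,1)$ | $3q^2+8q-4$ |
| $(0,2)$ | $q^2+6q+4-6/q+3/q^2$ |
| $(3,0),\ (2,1),\ (1,2),\ (0,3)$ | $4,\ \ -3/q,\ \ 3/q,\ \ -3/q^2$ |
| $(4,0)$ | $q^4+6q^3+21q^2+22q+6$ |
| $(3,1)$ | $-q^3-6q^2-15q-10$ |
| $(2,2)$ | $q^2+6q+10+3/q$ |
| $(1,3)$ | $-q-6-6/q$ |
| $(0,4)$ | $1+6/q+3/q^2$ |

The next table gives $\sum Z_I$ at fixed size of $I$ for the larger vertices. We omit the negative powers of $q$, which cancel along each row. The class is $g=1$ unless indicated.

| vertex | size 0 | size 1 | size 2 | size 3 | size 4 |
|---|---|---|---|---|---|
| $h^2A$ | $18$ | $-9+7q$ | $-1$ | $-6+4q-q^2$ | – |
| $h^3$ | $27$ | $-6+9q$ | $-6$ | $1-3q+3q^2-q^3$ | – |
| $A^4$ | $81$ | $-168+96q$ | $114-54q+6q^2$ | $-24$ | $3$ |
| $hA^3$ | $162$ | $-271+186q+8q^2$ | $105-93q+18q^2$ | $33-3q$ | $-22+3q$ |
| $h^2A^2$ | $324$ | $-440+370q+24q^2$ | $74-153q+38q^2$ | $32-4q$ | $32-26q+3q^2$ |
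| $h^3A$ | $648$ | $-654+735q+54q^2$ | $-66-237q+69q^2$ | $90-6q$ | $21+3q-28q^2+3q^3$ |
| $h^4$ | $1296$ | $-780+1440q+108q^2$ | $-552-324q+114q^2$ | $12$ | $196-18q-63q^2-28q^3+3q^4$ |
| $h^4$, $(12)$ | $24$ | $10+16q+6q^2$ | $4+10q+4q^2$ | $2$ | $-2+10q-9q^2+2q^3+q^4$ |
| $h^4$, $(12)(34)$ | $36$ | $0$ | $16+24q+10q^2$ | $0$ | $-4+18q-15q^2+8q^3-q^4$ |
| $h^4$, $(123)$ | $0$ | $3+3q^2$ | $0$ | $0$ | $1+3q^2-q^3$ |
| $h^4$, $(1234)$ | $6$ | $0$ | $0$ | $0$ | $2-q^2-q^4$ |

For $h^4$ at $w=2$, the sums are $(1098,36,42,0,0)$, to which $E\oplus\Lambda^2E$ adds $(21,1,1,0,-1)$. At $w=4$ the last column is omitted. This gives $(222,10,10,3,0)$, to which we add $(3,1,-1,0,-1)$.

The multiplicities of the irreducible representations $[4]$, $[3,1]$, $[2,2]$, $[2,1,1]$ and $[1^4]$ are then

$$
(26,23,25,8,3),\qquad(61,144,104,125,43),\qquad(14,30,20,24,9)
$$

at $w=0,2,4$. Equation (1) gives $N=26+61+14=101$.
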